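# The price of reshuffling in proximal coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of randomized block-coordinate methods assumes independently sampled blocks, while implementations usually sweep through a fresh random permutation. For smooth unconstrained problems the two rules were recently shown to have the same complexity. We show that this fails for constrained and composite problems, and we determine the loss. For a smooth convex function of a linear model plus a separable convex term, with $n$ blocks and condition number $\kappa$ above an absolute constant, the worst-case number of reshuffled epochs is
$$\Theta\big((\kappa+(n\kappa)^{1/3})\log(1/\varepsilon)\big).$$
Independent sampling needs only $O(\kappa\log(1/\varepsilon))$ epochs. Without strong convexity, the tight rate after $k$ epochs is $\min\{1,\,1/k+n/k^3\}$. When the smooth term is quadratic, as for the Lasso and the dual SVM, we prove that $O((\kappa+\log n)\log(1/\varepsilon))$ epochs suffice.

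## 1. Setting and previous work

Let $H=H_1\oplus\dots\oplus H_n$ be a direct sum of real Hilbert spaces. We minimize
$$F(x)=f(x)+\sum_{i=1}^n\psi_i(x_i).$$
Each $\psi_i$ is proper, lower semicontinuous and convex. The function $f$ is convex and differentiable, with block smoothness constants $L_i$. We rescale the norm of $H_i$ so that $L_i=1$:
$$f(x+v)\le f(x)+\langle\nabla f(x),v\rangle+\tfrac12\|v\|^2\qquad(x\in H,\ v\in H_i).\tag{1}$$
The standard update of block $i$, with step $1/L_i$, is then
$$x_i\leftarrow\operatorname{prox}_{\psi_i}\big(x_i-\nabla_if(x)\big).\tag{2}$$

An *epoch* of random-permutation coordinate descent (RPCD) applies (2) once to every block, in a fresh uniformly random order. Let $x^k$ be the point after $k$ epochs, with $x^0\in\operatorname{dom}F$. We assume that $F$ attains its minimum $F^*$, and write $\mathcal E_k=\mathbb EF(x^k)-F^*$.

We say that $F$ has *condition number* $\kappa\ge1$ if
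$$F(x)-F^*\ge\frac1{2\kappa}\operatorname{dist}(x,\operatorname{argmin}F)^2\quad\text{for all }x.\tag{3}$$
This holds if $F$ is $1/\kappa$-strongly convex. When (3) is not assumed, we use the customary quantity
$$R^2=\max\Big\{\mathcal E_0,\ \sup_{F(x)\le F(x^0)}\operatorname{dist}(x,\operatorname{argmin}F)^2\Big\}.$$

**Independent sampling.** Combettes and Pesquet [1] proved mean-square linear convergence of randomly activated block-coordinate fixed point iterations, with strongly convex composite minimization as an application. They require each activation to be independent of the past. For (2) with independent uniform indices, counting $n$ updates as an epoch, the error is $O(R^2/k)$ [2, 3, 4]. It is at most $e^{-k/(\kappa+1)}\mathcal E_0$ if the $\psi_i$ are $1/\kappa$-strongly convex [3, Theorem 7].

**Reshuffling for smooth problems.** A fixed cyclic order can be slower than independent sampling by a factor of order $n^2$ [5]. Sun, Luo and Ye [6] conjectured that random permutations remove this loss. Special quadratics were treated in [7, 8]. Li and Sun [9] recently settled the smooth unconstrained strongly convex case: RPCD needs $\Theta(\kappa\log(1/\varepsilon))$ epochs.

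**Reshuffling for composite problems.** Many of the main uses of RPCD have $\psi_i\ne0$, including dual SVM solvers [10] and permuted dual coordinate ascent [11]. To my knowledge, the best general guarantees were of two kinds.

* Counting only the first update of each epoch gives $O(n\kappa\log(1/\varepsilon))$ epochs.
* Bounds for cyclic methods [12, 13, 14] do not exploit the randomness. They involve the global Lipschitz constant $\Lambda$ of $\nabla f$, which can equal $n$. For quadratic $f$, for example, Sun and Hong [13] obtain an $O(1/k)$ rate with a factor $(1+\Lambda^2)\log^2(2\dim H)$.

## 2. Results

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We consider three nested classes of smooth terms. In the table, $A$ is a bounded linear map from $H$ to a Hilbert space, with $\|A|_{H_i}\|\le1$ for all $i$.

| Class | Smooth term | $\Gamma(\kappa)$ |
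|---|---|---|
| (Q) | $f(x)=\frac12\lVert Ax-b\rVert^2$ | $\kappa+\log n$ |
| (M) | $f(x)=\ell(Ax)$, with $\ell$ convex and $\nabla\ell$ 1-Lipschitz | $\kappa+(n\kappa)^{1/3}$ |
| (G) | any convex $f$ satisfying (1) | $n^{1/5}\kappa+(n\kappa)^{1/3}$ |

The $\psi_i$ are arbitrary in every class, and linear terms can be absorbed into them. Class (M) is the usual model in applications. It includes $\ell_1$-regularized logistic regression and the dual problems of empirical risk minimization with a strongly convex regularizer.

**Theorem 1 (upper bounds).** Let $x^+$ be the result of one epoch started at $x$, and put $\Delta(x)=F(x)-\mathbb EF(x^+)$. In each class, for all $x,y\in\operatorname{dom}F$ and every number $\kappa\ge1$,
$$F(x)-F(y)\le\frac{\|x-y\|^2}{\kappa}+C\,\Gamma(\kappa)\,\Delta(x).\tag{4}$$
Consequently:

(a) Under (3), $\mathcal E_k\le e^{-ck/\Gamma(\kappa)}\mathcal E_0$. The iterates converge to a possibly random minimizer, almost surely and linearly in mean square.

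(b) If $R<\infty$, then $\mathcal E_k\le 2^{-J}R^2$ whenever $k\ge C\sum_{j=1}^J\Gamma(2^j)$.

**Theorem 2 (lower bound).** There is an absolute constant $\kappa_0$ such that, for all $n\ge1$ and $\kappa\ge\kappa_0$, some problem in class (M) and some nonoptimal $x^0$ satisfy
$$\mathcal E_k\ge\exp\Big(-\frac{Ck}{\kappa+(n\kappa)^{1/3}}\Big)\,\mathcal E_0\qquad\text{for all }k\ge0.$$
The blocks are scalar, and $f$ is a piecewise quadratic function of four linear forms. Each $\psi_i$ is $x_i^2/(2\kappa)$, with or without the constraint $x_i\ge0$.

At $\kappa=\kappa_0$, independent sampling halves the error of this problem in $O(1)$ epochs. Reshuffling, with the same steps, needs $\Omega(n^{1/3})$ epochs. So the dimension-free bound of [9] does not survive nonnegativity constraints.

**Corollary 3 (tight complexity).** In class (M), for $\kappa\ge\kappa_0$ and $0<\varepsilon\le1/2$, the worst-case number of epochs needed for $\mathcal E_k\le\varepsilon\mathcal E_0$ is
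$$\Theta\big((\kappa+(n\kappa)^{1/3})\log(1/\varepsilon)\big).$$
The same holds in class (G) for $\kappa_0\le\kappa\le n^{1/5}$. Without (3), the worst-case value of $\mathcal E_k/R^2$ in class (M) is $\Theta(\min\{1,\ 1/k+n/k^3\})$ for $k\ge1$.

In class (M), reshuffling therefore matches independent sampling exactly when $\kappa\gtrsim\sqrt n$.

**Theorem 4 (all three contraction factors are sharp).** In each class, for all $n\ge1$ and $\kappa\ge\kappa_0$, there are a problem with $1/\kappa$-strongly convex $\psi_i$ and a nonoptimal $x\in\operatorname{dom}F$ such that
$$\Delta(x)\le C\,\frac{F(x)-F^*}{\Gamma(\kappa)}.$$

Theorem 4 concerns a single epoch. Whether the terms $\log n$ and $n^{1/5}\kappa$ can persist over many epochs remains open. No attempt is made to optimize constants.

**An application.** Class (Q) covers the Lasso, the dual SVM and the dual form of Dykstra's algorithm. Consider ridge-regularized risk minimization with $n$ examples of norm at most one, $1/\gamma$-smooth convex losses and regularization parameter $\lambda$. Its dual lies in (Q) with $\kappa=\max\{1,1/(\lambda\gamma n)\}$. Permuted dual coordinate ascent thus reduces the expected dual error by a factor $\varepsilon$ in
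$$O\big((n\log n+1/(\lambda\gamma))\log(1/\varepsilon)\big)$$
updates. This is the independent-sampling rate of [11], with $n$ replaced by $n\log n$.

## 3. Proof of Theorem 1

If an epoch makes little progress, then at a typical time the unvisited blocks have little to gain. We turn this into a statement about all blocks. Two errors arise: the iterate has moved, and the gradient is correlated with the set of unvisited blocks. We control both along a dyadic sequence of times. Comparison with a proximal step, as in (4), is also the organizing idea of [3, 9].

### 3.1 Preliminaries

Write $\|v\|_1=\sum_i\|v_i\|$, $\|g\|_\infty=\max_i\|g_i\|$, and
$$D(a,b)=f(a)-f(b)-\langle\nabla f(b),a-b\rangle\ge0.$$
The point $a+v$ is a convex combination of the points $a+v_i/p_i$, with weights $p_i=\|v_i\|/\|v\|_1$ (omit zero blocks). So (1) gives
$$D(a+v,a)\le\tfrac12\|v\|_1^2.\tag{5}$$
Combine this with $f(a+v)\ge f(b)+\langle\nabla f(b),a+v-b\rangle$ and optimize over $v$. This gives the standard cocoercivity inequality
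$$\|\nabla f(a)-\nabla f(b)\|_\infty^2\le2D(a,b).\tag{6}$$
In class (M), the same argument applied to $\ell$ gives
$$\|\nabla\ell(Aa)-\nabla\ell(Ab)\|^2\le2D(a,b).\tag{7}$$

Fix $x\in\operatorname{dom}F$ and put $\Delta=\Delta(x)$. Let $\pi_1,\dots,\pi_n$ be the random order. Let $u^t$ be the point after $t$ updates, $g^t=\nabla f(u^t)$, and $U_t=\{\pi_{t+1},\dots,\pi_n\}$. Define
$$\varphi_i(g)=\max_{d\in H_i}\Big\{\psi_i(x_i)-\psi_i(x_i+d)-\langle g_i,d\rangle-\tfrac12\|d\|^2\Big\}\ge0.$$

Block $\pi_t$ still has its initial value when it is visited. Its displacement $d^t$ is therefore the maximizer in $\varphi_{\pi_t}(g^{t-1})$. By (1) and strong concavity of the maximand,
$$F(u^{t-1})-F(u^t)\ge\varphi_{\pi_t}(g^{t-1})\ge\tfrac12\|d^t\|^2.\tag{8}$$
For $0\le t<n$, put
$$e_t=\mathbb E\varphi_{\pi_{t+1}}(g^t)=\frac1{n-t}\,\mathbb E\sum_{i\in U_t}\varphi_i(g^t).$$
Then (8) and Cauchy–Schwarz give
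$$\sum_te_t\le\Delta,\qquad\mathbb E\|u^t-x\|^2\le2\Delta,\qquad\mathbb E\|u^t-x\|_1^2\le2t\Delta.\tag{9}$$

**Lemma 5.** For $0\le s<t\le n$, we have $\mathbb ED(u^t,u^s)\le(t-s)e_s$.

*Proof.* By definition,
$$D(u^t,u^s)=F(u^t)-F(u^s)+\sum_{r=s+1}^t\Big[\psi_{\pi_r}(x_{\pi_r})-\psi_{\pi_r}(x_{\pi_r}+d^r)-\langle g^s_{\pi_r},d^r\rangle\Big].$$
Each bracket is at most $\varphi_{\pi_r}(g^s)+\frac12\|d^r\|^2$. By (8), $F(u^t)-F(u^s)\le-\frac12\sum_{r=s+1}^t\|d^r\|^2$. Hence
$$D(u^t,u^s)\le\sum_{r=s+1}^t\varphi_{\pi_r}(g^s).$$
Given $\pi_1,\dots,\pi_s$, each $\pi_r$ with $r>s$ is uniform on $U_s$. Taking expectations finishes the proof. ∎

### 3.2 Dyadic checkpoints

Fix a real number $T\in[1,n]$. Let $J\ge0$ be the largest integer with $2^{J+1}-2\le T/2$. Then $T/8\le2^J\le T$.

For $0\le j\le J$, let $t_j$ minimize $e_t$ over the $2^j$ integers $2^j-1\le t\le2^{j+1}-2$. These times are deterministic, and $t_0=0$. Put $a_j=2^je_{t_j}$ and $\tau=t_J\le T/2$. By (9) and Lemma 5,
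$$\sum_{j\le J}a_j\le\Delta,\qquad e_\tau\le\frac{8\Delta}T,\qquad\mathbb ED(u^{t_{j+1}},u^{t_j})\le4a_j\quad(j<J).\tag{10}$$

**Lemma 6.** The quantity $\mathcal D=\mathbb ED(x,u^\tau)$ satisfies $\mathcal D\le20\sqrt T\,\Delta$. In class (Q) it also satisfies $\mathcal D\le4\Delta\log_2n$.

*Proof.* We use the three-point identity
$$D(x,u^t)-D(x,u^s)=\langle g^t-g^s,u^t-x\rangle-D(u^t,u^s).$$
Sum it over consecutive checkpoints and drop the last term. By (6), (9), (10) and Cauchy–Schwarz,
$$\mathcal D\le\sum_{j<J}\sqrt{8a_j}\,\sqrt{2^{j+3}\Delta}\le8\Delta\sum_{j<J}2^{j/2}\le20\sqrt T\,\Delta.$$
In class (Q), $D(a,b)=\frac12\|A(a-b)\|^2$. Hence $D(x,u^\tau)\le J\sum_{j<J}D(u^{t_{j+1}},u^{t_j})$, and (10) applies. ∎

### 3.3 From unvisited blocks to all blocks

Let $h=y-x$. Write $h_U$ for $h$ with the blocks outside $U$ set to zero. We use the classical martingale of sampling without replacement [15],
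$$M^t=\frac n{n-t}h_{U_t}-h\qquad(0\le t\le\tau).$$
It starts at zero, and its increments are
$$M^{t+1}-M^t=\frac n{n-t-1}\Big(\mathbb E\big[h_{\{\pi_{t+1}\}}\mid\pi_1,\dots,\pi_t\big]-h_{\{\pi_{t+1}\}}\Big).$$
The prefactor is at most $2$, and $\mathbb E\|h_{\{\pi_{t+1}\}}\|_1^2=\|h\|^2/n$. By Jensen's inequality,
$$\mathbb E\|M^{t+1}-M^t\|_1^2\le16\|h\|^2/n.\tag{11}$$

Put $m_i=\psi_i(x_i)-\psi_i(y_i)-\langle g_i^\tau,h_i\rangle$. Convexity of $f$ at $u^\tau$ gives
$$F(x)-F(y)\le D(x,u^\tau)+\sum_im_i.$$
Taking $d=h_i/\kappa$ in the definition of $\varphi_i$, and using convexity of $\psi_i$, gives
$$m_i\le\kappa\,\varphi_i(g^\tau)+\frac{\|h_i\|^2}{2\kappa}.$$
Each block lies in $U_\tau$ with probability $(n-\tau)/n$. Therefore
$$\mathbb E\sum_im_i=\frac n{n-\tau}\,\mathbb E\sum_{i\in U_\tau}m_i+\mathcal B,\qquad\text{where }\mathcal B=\mathbb E\langle g^\tau,M^\tau\rangle.$$
The last three displays and (10) yield
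$$F(x)-F(y)\le\frac{\|h\|^2}{2\kappa}+\frac{8\kappa n}T\Delta+\mathcal D+\mathcal B.\tag{12}$$

**Classes (Q) and (M).** Put $r^t=\nabla\ell(Au^t)$, so that $g^t=A^*r^t$. Since $\|Av\|\le\|v\|_1$, orthogonality of martingale increments and (11) give $\mathbb E\|AM^t\|^2\le16t\|h\|^2/n$. By the martingale property, (7) and (10),
$$\mathcal B=\sum_{j<J}\mathbb E\langle r^{t_{j+1}}-r^{t_j},AM^{t_{j+1}}\rangle\le\sum_{j<J}\sqrt{8a_j}\,\sqrt{2^{j+6}/n}\;\|h\|\le C\sqrt\Delta\,\|h\|.$$
Thus $\mathcal B\le\|h\|^2/(2\kappa)+C\kappa\Delta$. Insert this and Lemma 6 into (12). Inequality (4) follows with $T=n$ in class (Q), and with $T=\min\{n,(n\kappa)^{2/3}\}$ in class (M).

**Class (G).** Let $\lambda>0$. Applying (5) and (11) to each martingale increment gives
$$\mathbb Ef(x+\lambda M^\tau)\le f(x)+4\lambda^2T\|h\|^2/n.$$
On the other hand, convexity at $u^\tau$ gives
$$f(x+\lambda M^\tau)\ge f(x)-D(x,u^\tau)+\lambda\langle g^\tau,M^\tau\rangle.$$
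With $\lambda=n/(8\kappa T)$ we obtain $\mathcal B\le\|h\|^2/(2\kappa)+8\kappa T\mathcal D/n$. By (12) and Lemma 6,
$$F(x)-F(y)\le\frac{\|h\|^2}\kappa+C\Big(\frac{\kappa n}T+\sqrt T+\frac{\kappa T^{3/2}}n\Big)\Delta.$$
Choosing $T=\min\{n^{4/5},(n\kappa)^{2/3}\}$ proves (4).

### 3.4 The rates

For (a), apply (4) with $4\kappa$ in place of $\kappa$, and let $y$ be the minimizer nearest to $x$. By (3), the first term on the right is at most $\frac12(F(x)-F^*)$. Since $\Gamma(4\kappa)\le4\Gamma(\kappa)$,
$$\Delta(x)\ge c\,\frac{F(x)-F^*}{\Gamma(\kappa)},$$
and the rate follows.

By (9), $\mathbb E\|x^{k+1}-x^k\|^2\le2\mathcal E_k$, which decays geometrically. So the iterates converge almost surely and linearly in mean square. The limit is a minimizer by lower semicontinuity and Fatou's lemma.

For (b), take $\kappa=2^{j+1}$ in (4). The iterates stay in the initial sublevel set, so
$$\mathcal E_k\le2^{-j-1}R^2+C\,\Gamma(2^j)(\mathcal E_k-\mathcal E_{k+1}).$$
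While $\mathcal E_k>2^{-j}R^2$, each epoch thus multiplies $\mathcal E_k$ by at most $1-c/\Gamma(2^j)$. Passing from $2^{-j+1}R^2$ to $2^{-j}R^2$ takes $O(\Gamma(2^j))$ epochs. Sum over $j$. ∎

**Remark.** If $\nabla f$ is globally $\Lambda$-Lipschitz with $1\le\Lambda\le n$, then (9) also gives $\mathcal D\le\Lambda\Delta$. Taking $T=n$, Theorem 1 then holds with $\Gamma=\kappa+\Lambda$ in class (M). Taking $T=n/\sqrt\Lambda$, it holds with $\Gamma=\kappa\sqrt\Lambda+\Lambda$ in class (G).

## 4. Proof of Theorem 2

Notation in this section is local.

Consider a large group of nonnegative coordinates that are all zero at the start of an epoch. Their sum can increase quickly, but it cannot decrease again until the next epoch. We use two such groups, with sums $X_1$ and $X_2$, like the two arms of a clock escapement.

A third sum $Y$ must decrease for the objective to improve, and $X_1$ blocks it. When a new epoch begins, $X_1$ falls. A fourth sum $Z$ then drives $X_2$ up until it blocks $Y$ for the rest of the epoch. Meanwhile $Z$ changes sign, which prepares the next epoch with the roles exchanged.

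### 4.1 The instance

Let $\eta>0$ be a sufficiently small absolute constant, and set $\kappa_0=\eta^{-2}$. All constants in $O(\cdot)$ below are absolute and **independent of $\eta$**. Put
$$\mu=1/\kappa,\qquad\rho=\frac1{1+\mu},\qquad N=\lfloor n/4\rfloor,\qquad K=(\eta^4N\kappa)^{1/3}.$$

The problem $f=0$, $\psi_i=\mu x_i^2/2$ satisfies
$$\mathcal E_k=\rho^{2k}\mathcal E_0\ge e^{-2k/\kappa}\mathcal E_0.\tag{13}$$
If $K<\kappa/\eta$, then $(n\kappa)^{1/3}$ is at most a constant times $\kappa$, and (13) proves the theorem.

So assume $K\ge\kappa/\eta$. It suffices to prove $\mathcal E_k\ge e^{-Ck/K}\mathcal E_0$. We may assume $n=4N$, since surplus coordinates can be started at zero and omitted from $f$. Set
$$h=\eta^4/K^2,\qquad\delta=\eta/K,\qquad\text{so that}\quad Nh=K\mu\ge1/\eta.$$

There are four groups of $N$ coordinates: $a_{1,i}\ge0$, $a_{2,i}\ge0$, $y_i\in\mathbb R$ and $z_i\in\mathbb R$. The separable part of $F$ is $\frac\mu2\|x\|^2$ together with these sign constraints. Define
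$$X_j=\tfrac12\sum_ia_{j,i},\qquad Y=\sqrt h\sum_iy_i,\qquad Z=\sqrt{h/\eta}\sum_iz_i,$$
$$P_1=(X_1-Y-\eta Z+\eta\delta X_2)_+,\qquad P_2=(X_2-Y+\eta Z+\eta\delta X_1)_+,$$
$$S=Z+\delta(X_1-X_2),\qquad T=\frac{2Y}{3K}+\delta(X_1+X_2),$$
and
$$f=\tfrac12(P_1^2+P_2^2)+\tfrac\eta2(S^2+T^2).$$

Then $f=\ell\circ A$ with $\ell(v)=\frac12\big((v_1)_+^2+(v_2)_+^2+v_3^2+v_4^2\big)$. The squared column norms of $A$ are $\frac14+O(\eta)$ or $O(h)$, so $f$ is in class (M). Also $F^*=F(0)=0$. By Cauchy–Schwarz,
$$F(x)\ge\frac\mu2\sum_iy_i^2\ge\frac{Y^2}{2K}.\tag{14}$$

The partial derivatives of $f$ with respect to $X_1,X_2,Y,Z$ are $G_1,G_2,G_Y,\eta G_Z$, where
$$G_1=P_1+\eta\delta(P_2+S+T),\qquad G_2=P_2+\eta\delta(P_1-S+T),$$
$$G_Y=-P_1-P_2+\frac{2\eta T}{3K},\qquad G_Z=S-P_1+P_2.$$

Define the *loads* $\lambda_i=\mu y_i/\sqrt h$ and $\nu_i=\mu z_i/\sqrt{h\eta}$. Their averages over $i$ are $Y/K$ and $Z/K$. For the three types of coordinate, update (2) has the following effect, with old values on the right:
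$$
\begin{aligned}
a_{j,i}&\leftarrow\rho\,(a_{j,i}-G_j/2)_+;\\
Y&\leftarrow Y-\rho h\,(G_Y+\lambda_i),&\lambda_i&\leftarrow\rho\lambda_i-(1-\rho)G_Y;\\
Z&\leftarrow Z-\rho h\,(G_Z+\nu_i),&\nu_i&\leftarrow\rho\nu_i-(1-\rho)G_Z.
\end{aligned}\tag{15}
$$

The dynamics commute with multiplication of $x$ by a positive scalar. They are also invariant under the symmetry that exchanges the two $a$-groups and replaces $z$ by $-z$.

Call a point *armed* if $Y>0$ and the following hold after scaling to $Y=K$ and possibly applying the symmetry:

* **(A1)** $a_{2,i}=0$ and $0\le a_{1,i}\le\eta\delta/4$ for all $i$.
* **(A2)** $|P_1-1|\le0.01$ and $|Z-1|\le0.01$.
* **(A3)** $|\lambda_i|\le20$ and $|\nu_i|\le20$ for all $i$.

**Lemma 7.** With probability at least $1-1/K$, an epoch started at an armed point ends at an armed point with $Y^+\ge(1-2/K)Y$.

### 4.2 Proof of Lemma 7

Normalize so that $Y=K$ and (A1)–(A3) hold initially. Then the initial value of $X_1$ lies in $[K,K+1.1]$.

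**A likely event.** Split the $n$ positions of the permutation into consecutive *windows* $I$, with lengths between $\lceil4\eta/h\rceil$ and $2\lceil4\eta/h\rceil$. Put $\tau_I=\rho h|I|/4$. Then
$$\eta/2\le\tau_I\le3\eta,\qquad\sum_I\tau_I=\rho hN\ge\frac1{2\eta}.$$
Consider the following conditions. They involve only the permutation and the values at the start of the epoch.

* **(E1)** In every window $I$, each of the four groups has between $(1-\eta)|I|/4$ and $(1+\eta)|I|/4$ members.
* **(E2)** In every window $I$, the loads of the coordinates in $I$ satisfy $\big|\sum\lambda_i-|I|/4\big|\le\eta|I|$ and $\big|\sum\nu_i\big|\le\eta|I|$.
* **(E3)** The $a_1$-coordinates in the first window contribute at least $5$ to $X_1$.

If $s$ numbers are sampled without replacement from $b_1,\dots,b_n$, their sum has mean $\frac sn\sum b_i$ and variance at most $\frac sn\sum b_i^2$. The means in (E2) are $|I|/4$ and $|I|Z/(4K)$, where $K\ge\eta^{-3}$.

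By (A3) and Chebyshev's inequality, (E1) or (E2) fails in a given window with probability $O(1/(\eta^2|I|))=O(h/\eta^3)$. There are $O(Nh/\eta)$ windows. The total failure probability is $O(Nh^2/\eta^4)=O(\mu/K)$.

The contribution in (E3) has mean $|I|X_1/n\ge\eta/\mu\ge1/\eta\ge10$. By (A1), its variance is at most $\eta\delta/8$ times its mean. So (E3) fails with probability $O(\eta^2/K)$.

Since $\mu\le\eta^2$, all three conditions hold with probability at least $1-1/K$. Fix such a permutation. The rest of the argument is deterministic.

Put $W=K-Y$. Call a time $t\in\{0,\dots,n\}$ *regular* if, after $t$ updates,
$$-\sqrt\eta\le W\le2,\qquad|Z|\le1.1,\qquad P_2+Z\ge-0.1.$$
Time $0$ is regular. Assume that all times before $t$ are regular. Steps 1–4 concern times up to $t$, and show that $t$ is regular.

**Step 1: single updates.** We show by induction that $X_1\le K+1.1$ and $X_2\le K+2\sqrt\eta$. At a regular time at which these bounds hold,
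$$S=Z+O(\eta),\qquad T=\tfrac23+O(\eta),\qquad P_1\le3.2,\qquad P_2\le2.1.$$
The coordinate visited next still has its initial value. There are three cases.

* *It is an $a_1$-coordinate.* We have $G_1\ge\eta\delta(\frac23-0.1-O(\eta))\ge\eta\delta/2$. By (A1), the coordinate is set to zero.
* *It is an $a_2$-coordinate.* We have $-G_2\le\eta\delta(1.1-\frac23+O(\eta))$, so it moves from zero to a value in $[0,\,0.22\,\eta\delta]$. It becomes positive only if $G_2<0$, which forces $P_2\le\eta\delta$. In that case $X_2\le Y+O(\eta)\le K+2\sqrt\eta$ after the update.
* *It is a $y$- or $z$-coordinate.* We have $|G_Y|,|G_Z|\le7$. So $Y$ or $Z$ changes by $O(h)$. The new load has modulus at most $20\rho+7(1-\rho)\le20-6\mu$.

This proves both bounds. It also shows that $X_1$ is nonincreasing, $X_2$ is nondecreasing, and $Y$ and $Z$ vary by $O(\eta)$ within a window.

In particular, $W=O(\eta)$ and $|Z-1|\le0.01+O(\eta)$ during the first two windows. If $t$ lies in these windows, it is regular. Assume from now on that it lies beyond them.

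**Step 2: the first group releases.** By (E3) and Step 1, $X_1\le K-3.9$ from the end of the first window on. Since $Y\ge K-2-O(h)$, we have $P_1=0$ from then on.

**Step 3: the second group catches.** Suppose $P_2=0$ throughout the second window. There $S-T\ge0.3$, so each visit to an $a_2$-coordinate raises $X_2$ by
$$\rho\eta\delta(S-T)/4\ge\eta\delta/20.$$
By (E1) there are at least $\eta/(2h)$ such visits. They raise $X_2$ by at least $K/(40\eta)$, which contradicts Step 1.

Hence $P_2>0$ at some time in the second window. At that time $X_2\ge K-O(\eta)$. Since $X_2$ never decreases, from the end of the second window on we have $X_2=K+O(\sqrt\eta)$. As $W\ge-\sqrt\eta-O(h)$, it follows that
$$P_2=\big(W+O(\sqrt\eta)\big)_+=W+O(\sqrt\eta).\tag{16}$$

**Step 4: the slow variables.** Consider a window $I$ after the second that is completed by time $t$. Write $\tau=\tau_I$. Let $(W,Z)$ and $(W',Z')$ be the values at its two ends. Sum (15) over $I$, using (E1), (E2), $P_1=0$ and (16). This gives
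$$W'=(1-\tau)W+\tau\big(1+O(\sqrt\eta)\big),\qquad Z'=(1-\tau)Z+\tau\big(-W+O(\sqrt\eta)\big).\tag{17}$$
Adding the two equations,
$$W'+Z'=(1-\tau)(W+Z)+\tau\big(1-W+O(\sqrt\eta)\big).$$

All three right-hand sides are convex combinations. The recursion starts with $W=O(\eta)$ and $|Z-1|\le0.01+O(\eta)$. At every subsequent window boundary we therefore obtain, in turn,
$$-O(\eta)\le W\le1+O(\sqrt\eta),\qquad|Z|\le1.01+O(\sqrt\eta),\qquad W+Z\ge-O(\sqrt\eta).$$
The values at time $t$ differ by $O(\eta)$ from those at the last boundary. Together with (16), this shows that $t$ is regular when $\eta$ is small. By induction, all times are regular.

**Step 5: the end of the epoch.** Let $V=2|W-1|+|Z+1|$. By (17),
$$V'\le(1-\tau/2)V+O(\tau\sqrt\eta).$$
The $\tau_I$ after the second window sum to at least $1/(3\eta)$, so $V=O(\sqrt\eta)$ at the end of the epoch. At that time,
$$Y=K-1+O(\sqrt\eta),\qquad P_2=1+O(\sqrt\eta),\qquad Z=-1+O(\sqrt\eta).$$

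By Step 1, all $a_{1,i}$ are zero, all $a_{2,i}$ are at most $0.22\,\eta\delta$, and all loads have modulus at most $20-6\mu$. Apply the symmetry and multiply the point by $K/Y$. This factor lies in $[1,1+2/K]$, and $2/K\le2\eta\mu$. Conditions (A1)–(A3) follow. ∎

### 4.3 Conclusion

Let $x^0$ be constant within each group, with
$$Y=K,\qquad Z=1,\qquad X_1=K+1+\eta,\qquad X_2=0.$$
Then $P_1=1$, $\lambda_i=1$ and $\nu_i=1/K$. Since $N\ge K^2/\eta^5$, we also have $a_{1,i}\le4K/N\le\eta\delta/4$. So $x^0$ is armed, and $F(x^0)=K/2+O(1)$.

By Lemma 7 and (14), for every $k\ge1$,
$$\mathbb EF(x^k)\ge\Big(1-\frac1K\Big)^k\Big(1-\frac2K\Big)^{2k}\frac K2\ge e^{-Ck/K}F(x^0).$$
This proves Theorem 2. ∎

**Proof of Corollary 3.** The first statement combines Theorem 1(a) and Theorem 2. The second follows because $n^{1/5}\kappa\le(n\kappa)^{1/3}$ when $\kappa\le n^{1/5}$.

For the third statement, the upper bound follows by summing the geometric series in Theorem 1(b). For the lower bound, apply Theorem 2 with $\kappa=\max\{\kappa_0,\min\{k,k^3/n\}\}$. Then $\Gamma(\kappa)\ge k$, and (3) gives $R^2\le2\kappa\mathcal E_0$. Hence $\mathcal E_k\ge c\,\mathcal E_0\ge cR^2/(2\kappa)$. ∎

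## 5. Proof of Theorem 4

It suffices to realize each term of $\Gamma$ separately. Example (13) gives the term $\kappa$, and Theorem 2 with $k=1$ gives $(n\kappa)^{1/3}$. For the two remaining terms we may assume that $n$ is large, since (13) covers bounded $n$.

### 5.1 The term $\log n$ in class (Q)

Take scalar blocks and $f(x)=\frac12(\sum_ix_i)^2$. Let $\psi_i(s)=s\log s-s$ on $[0,1]$, and $+\infty$ elsewhere. This function is 1-strongly convex. Start at $x=0$.

If the current sum of the coordinates is $w$, the next step $d\in(0,1)$ solves $\log d+d+w=0$. It decreases $F$ by $d+d^2/2\le2d$. Since $d\le e^{-w}$,
$$e^{w+d}\le e^w(1+2d)\le e^w+2.$$
The final sum is thus at most $\log(2n+1)$, and $\Delta(0)\le2\log(2n+1)$.

Now take $w=\frac12\log n$ and all $x_i=w/n$. At this point $F=w^2/2+w(\log w-2w-1)\le-w^2/2$. Hence $F(0)-F^*\ge\frac18\log^2n$, as required.

### 5.2 The term $n^{1/5}\kappa$ in class (G)

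Let $m=n^{1/5}$. Block $i$ is $(y_i,\xi_i)\in\mathbb R\times\mathbb R^n$. Let
$$\psi_i=\frac{(y_i-\kappa/9)^2+\|\xi_i\|^2}{2\kappa}$$
on the nonnegative orthant, and $+\infty$ elsewhere.

Put $\bar y=\frac1n\sum_iy_i$ and $X=\sum_i\xi_i\in\mathbb R^n$. Let $\omega$ be the one-sided Huber function, defined by $\omega(0)=0$ and $\omega'(s)=\min\{s_+,1\}$. Define
$$q_j=\Big(y_j-\bar y-\frac{X_j}{m^2}\Big)_+,\qquad v_j=\frac{\bar y-y_j}m+\frac{X_j}{m^2},\qquad V=\sum_j\omega(v_j),$$
$$\Phi(V)=m^4\,\omega\Big(\frac{V-m^4}{m^2}\Big),\qquad f=\frac19\Big(\frac12\sum_jq_j^2+\Phi(V)\Big).$$

**Smoothness.** The function $f$ is convex, continuously differentiable and piecewise polynomial. Differentiate twice along a unit vector in one block, and denote these derivatives by dots.

* The term $\frac12\sum q_j^2$ contributes at most $2$.
* We have $\Phi'\le m^2$ and $\ddot V\le2/m^2$, so $\Phi'\ddot V\le2$.
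* We have $\Phi''\le1$, and $V\le2m^4$ wherever $\Phi''\ne0$. There $|\partial_{y_i}V|\le1$ and $\|\nabla_XV\|\le\sqrt{2V}/m^2\le2$, because $\omega'^2\le2\omega$. So $\Phi''\dot V^2\le5$.

These bounds sum to $9$, so (1) holds. Also $F^*=0$, attained at $y_i=\kappa/9$, $\xi_i=0$, and $F(0)=n\kappa/162$.

**Dynamics.** Start at $0$, and put $\rho=\kappa/(\kappa+1)\ge\frac12$. All variables are nondecreasing during the epoch. Each update raises $X_j/m^2$ by
$$\frac{\rho}{9m^4}\big(q_j-\Phi'(V)\,\omega'(v_j)\big)_+\le q_j.\tag{18}$$
Hence $0\le X_j/m^2\le y_j$ at all times. In particular, $X_i=0$ while block $i$ is unvisited. Visiting block $i$ therefore sets
$$y_i=\frac\rho9\Big(1+\frac1n\sum_jq_j+\frac{\Phi'(V)}m\,\omega'\Big(\frac{\bar y}m\Big)-\frac{\Phi'(V)}{mn}\sum_j\omega'(v_j)\Big)_+.\tag{19}$$

The second and third terms in the parentheses each lie in $[0,\bar y]$. By induction, all $y_i\le1/7$. Thus all $v_j\le1$, and $\omega'(v_j)\ge2\omega(v_j)$. It follows from (19) that $y_i\ge1/18$ if $V\le m^4$, and $y_i=0$ if $V\ge m^4+m^2$.

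Let $N_0=\lceil6000m^4\rceil$. During the first $2N_0$ updates, $\bar y=O(1/m)$. Suppose that $V\le m^4$ at all times up to $2N_0$, and let $j$ be one of the first $N_0$ visited blocks. After its visit, $q_j\ge1/40$ as long as $X_j/m^2<1/40$. By (18), at time $2N_0$ we have $X_j/m^2\ge1/40$, and hence $v_j\ge1/50$. Then $V\ge N_0/5000>m^4$, a contradiction.

So $V>m^4$ at some time $t_0\le2N_0$. At that time the unvisited blocks contribute at most $n(\bar y/m)^2=O(m)$ to $V$. The set $\mathcal S$ of visited blocks therefore satisfies
$$\sum_{j\in\mathcal S}\omega(v_j)\ge m^4-O(m),\qquad\sum_{j\in\mathcal S}\omega'(v_j)\ge m^4.$$

If $\bar y$ later increases by $s$, each $v_j$ with $j\in\mathcal S$ increases by at least $s/m$. By convexity, $V\ge m^4-O(m)+m^3s$. Once $s\ge2/m$, we have $V\ge m^4+m^2$, and all remaining $y_i$ stay at zero.

Thus $\bar y=O(1/m)$ at the end of the epoch. Since $f\ge0=f(0)$, the epoch decreases $F$ by at most $n\bar y/9=O(n/m)$. This is $O\big((F(0)-F^*)/(n^{1/5}\kappa)\big)$. ∎

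## 6. General contractions

The results above use the minimization structure. In the abstract setting of [1], which allows any strict contraction $\mathsf T$, reshuffling can destroy convergence altogether.

**Proposition 8.** For every $\lambda\in(0,1]$ there is a linear strict contraction $\mathsf T$ on $\mathbb R^2\oplus\mathbb R^2$ for which the updates $x_i\leftarrow x_i+\lambda((\mathsf Tx)_i-x_i)$, applied with reshuffling, diverge in mean square from some starting point.

*Proof.* Identify each block with $\mathbb C$. Let $G=I-\mathsf T$ have eigenvectors $(1,\pm1)$ with eigenvalues $g_\pm$. Its off-diagonal entries are $\beta=(g_+-g_-)/2$. Averaging the two orders shows that the expected epoch map multiplies $(1,1)$ by
$$\zeta=1-\lambda g_+(1-\lambda\beta/2).$$
Take $g_-=1+\mathrm i$ and $g_+=1-e^{-\mathrm i\epsilon}$. Then $\mathsf T$ is unitary, and $|\zeta|=1+\lambda^2\epsilon/4+O(\epsilon^2)>1$ for small $\epsilon>0$.

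Multiplying $\mathsf T$ by a number slightly below $1$ gives a strict contraction, and $|\zeta|>1$ persists by continuity. From $x^0=(1,1)$ we get $\mathbb E\|x^k\|^2\ge\|\mathbb Ex^k\|^2=2|\zeta|^{2k}\to\infty$. ∎
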